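\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On the sharp remainder in the asymptotics of the principal Robin eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Levitin and Parnovski showed that the principal eigenvalue of the Robin Laplacian with a large
parameter $\gamma$ in a piecewise smooth domain $\Omega\subset\R^m$ equals
$-C_\Omega\gamma^2+o(\gamma^2)$. We find the optimal order of the remainder, from both sides and
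in every dimension. It is $O(\gamma)$ for $m=2$, and it lies between $-c\gamma^{2-2/(m-1)}$ and
$c\gamma^{2-1/(m-1)}$ for $m\ge3$. Each of these orders is attained by some domain.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^m$, $m\ge2$, be a bounded open set whose boundary $\Gamma$ is piecewise
smooth, and let $\nu$ be the outward unit normal. We consider the eigenvalue problem
\begin{equation}\label{eq:bvp}
-\Delta u=\lambda u\quad\text{in }\Omega,\qquad
\frac{\partial u}{\partial\nu}=\gamma u\quad\text{on }\Gamma,
\end{equation}
with a parameter $\gamma>0$. Its lowest eigenvalue is
\begin{equation}\label{eq:Lam}
\Lambda(\Omega;\gamma)=\inf_{0\ne u\in H^1(\Omega)}
\frac{\int_\Omega|\nabla u|^2\,dx-\gamma\int_\Gamma u^2\,dS}{\int_\Omega u^2\,dx}\,.
\end{equation}
For unbounded sets, such as cones, we take \eqref{eq:Lam} as the definition of $\Lambda$.

Problem \eqref{eq:bvp} comes from reaction-diffusion models with a source on the boundary
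\cite{LOS}. The leading term of $\Lambda(\Omega;\gamma)$ as $\gamma\to+\infty$ was found by
Levitin and Parnovski \cite{LP}. The purpose of this paper is to determine how far the
eigenvalue can deviate from that term, in either direction.

All functions are real-valued, and $\|\cdot\|$ is the $L^2$ norm. The letter $c$ denotes positive
constants which do not depend on $\gamma$ and may change from line to line.

\section{Model examples and known estimates}

We begin with two computations from \cite[Section 2]{LP} which will be used below.

\begin{exmp}
On the half-line, $\Lambda((0,\infty);\gamma)=-\gamma^2$. In particular,
\begin{equation}\label{eq:1d}
\int_0^\infty (v')^2\,dx-\gamma v(0)^2\ge-\gamma^2\int_0^\infty v^2\,dx,\qquad v\in H^1(0,\infty).
\end{equation}
\end{exmp}

\begin{exmp}\label{ex:cone}
For a cone $K$ we have $\Lambda(K;\gamma)=-C(K)\gamma^2$ by scaling. Minimising first over the
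dilations of a given function, we see that
\begin{equation}\label{eq:CK}
\sqrt{C(K)}=\sup_{0\ne u\in H^1(K)}\frac{\int_{\partial K}u^2\,dS}{2\|u\|\,\|\nabla u\|}\,.
\end{equation}
If $K$ is a wedge, that is, the product of $\R^{m-2}$ and a sector of opening $2\alpha$, then
$C(K)=\sin^{-2}\alpha$ for $\alpha\le\pi/2$ and $C(K)=1$ for $\alpha\ge\pi/2$.
\end{exmp}

Near each $y\in\Gamma$, a piecewise smooth domain is modelled on a cone $T_y\Omega$ (see
Definition~\ref{def:ps}). Put
\[
C_y:=C(T_y\Omega),\qquad C_\Omega:=\sup_{y\in\Gamma}C_y,\qquad
\cR(\Omega;\gamma):=\Lambda(\Omega;\gamma)+C_\Omega\gamma^2 .
\]
The main theorem of \cite{LP} says that $\cR(\Omega;\gamma)=o(\gamma^2)$. The same formula holds,
with $C_\Omega=1$, for $C^1$ domains \cite{LZ}, whereas for a Lipschitz domain
$\gamma^{-2}\Lambda$ need not converge \cite{DP}.

If $\Gamma$ is smooth, then $\cR=-\gamma\max\kappa+o(\gamma)$, where $\kappa$ is the sum of the
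principal curvatures \cite{P,PP}; the paper \cite{P} also covers planar domains with re-entrant
corners. For general singularities the best estimate known to us is the following.

\begin{thm}[Bruneau and Popoff \cite{BP}]\label{th:BP}
For a corner domain $\Omega\subset\R^m$ there are integers $0\le q\le q'\le m-2$ such that, for
large $\gamma$,
\[
-c\gamma^{2-2/(2q'+3)}\le\cR(\Omega;\gamma)\le c\gamma^{2-2/(2q+3)} .
\]
If all the model cones are polyhedral, then $q=q'=0$.
\end{thm}

For the whole class of domains this gives $\cR=O(\gamma^{2-2/(2m-1)})$, that is,
$O(\gamma^{4/3})$ in the plane (see also \cite{Kh}) and $O(\gamma^{8/5})$ in space. We shall
see that these exponents can be lowered in every dimension, and that for $m\ge3$ the best
possible exponents on the two sides are different.

\section{Sharp estimates of the remainder}

We work with the domains of \cite{LP}. As in \cite{BP}, the charts are understood to be defined
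on full neighbourhoods of boundary points.

\begin{defn}\label{def:ps}
An open set $U\subset\R^m$, equal to the interior of its closure, is \emph{piecewise smooth} if
for every $y\in\partial U$ there are an open cone $T_yU$ and a $C^\infty$ diffeomorphism $f_y$
from a neighbourhood of $0$ onto a neighbourhood of $y$ such that $f_y(0)=y$, $f_y'(0)=I$, and
$f_y(x)\in U$ if and only if $x\in T_yU$.

We call $K=T_yU$ the \emph{model cone}. After a rotation, $K=\R^{m-d}\times\widetilde K$, with
$\widetilde K\subset\R^d$ and $d$ as small as possible. We call $d$ the \emph{codimension} of $K$
and of $y$, and $\R^{m-d}\times\{0\}$ the \emph{spine} of $K$.
\end{defn}

Regular points have codimension one, and edges have codimension two. We call $y\in\Gamma$
\emph{extremal} if $C_y=C_\Omega$. Such points exist, see \cite{BP} or Lemma~\ref{lem:basic}
below. Set
\[
\eps_-(d):=\frac{2}{\max\{d-1,2\}}\,,\qquad \eps_+(d):=\frac{1}{\max\{d-1,1\}}\,.
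\]

\begin{thm}\label{th:main}
Let $\Omega\subset\R^m$ be bounded and piecewise smooth, and let $d_{\max}$ and $d_{\min}$ be the
largest and the smallest codimension of an extremal point. Then, for large $\gamma$,
\begin{equation}\label{eq:main}
-c\gamma^{2-\eps_-(d_{\max})}\le\Lambda(\Omega;\gamma)+C_\Omega\gamma^2
\le c\gamma^{2-\eps_+(d_{\min})}.
\end{equation}
In particular, $\cR(\Omega;\gamma)=O(\gamma)$ if $m=2$, and
\[
-c\gamma^{2-\frac{2}{m-1}}\le\cR(\Omega;\gamma)\le c\gamma^{2-\frac1{m-1}}\qquad\text{if }m\ge3 .
\]
\end{thm}

For the unit ball, $\cR\sim-(m-1)\gamma$. Together with the next result, this shows that both
exponents are optimal in every dimension.

\begin{thm}\label{th:sharp}
There are bounded, Lipschitz, piecewise smooth domains $\Omega_+\subset\R^m$, for each
$2\le d\le m$, and $\Omega_-\subset\R^m$, for each $3\le d\le m$, with the following properties.
Each has a single extremal point, of codimension at most $d$, and for large $\gamma$
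\[
\cR(\Omega_+;\gamma)\ge c^{-1}\gamma^{2-\frac1{d-1}},\qquad
\cR(\Omega_-;\gamma)\le-c^{-1}\gamma^{2-\frac2{d-1}} .
\]
\end{thm}

The two theorems decide when the trace inequality holds with its best leading constant.

\begin{cor}
Every bounded piecewise smooth $\Omega\subset\R^m$ satisfies an inequality
\begin{equation}\label{eq:sharptrace}
\int_\Gamma u^2\,dS\le2\sqrt{C_\Omega}\,\|u\|\,\|\nabla u\|+c\|u\|^2,\qquad u\in H^1(\Omega),
\end{equation}
if and only if $m\le3$.
\end{cor}

\begin{proof}
Inequality \eqref{eq:sharptrace} implies $\cR\ge-c\gamma$, which fails for $\Omega_-$ if $d\ge4$.
If $m\le3$, then $\cR\ge-c\gamma$ for $\gamma\ge\gamma_0$, that is,
$\int_\Gamma u^2\le\gamma^{-1}\|\nabla u\|^2+(C_\Omega\gamma+c)\|u\|^2$. Now take
$\gamma=\gamma_0+\|\nabla u\|/(\sqrt{C_\Omega}\|u\|)$.
\end{proof}

\begin{rem}
Optimality refers to the class of all piecewise smooth domains. In a subclass the remainder can
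be smaller: for instance, Theorem~\ref{th:BP} gives $O(\gamma^{4/3})$ for curvilinear polyhedra in
any dimension.
\end{rem}

\begin{rem}
Localisation to model cones comes from \cite{LP}. Induction over the singularities, and the
alternative used in Lemma~\ref{lem:upper}, come from \cite{BP}. Our gain in the upper bound is due
to a better starting point for this induction, Lemma~\ref{lem:wedge}. The lower bound needs a
different inductive step. Freezing the metric on a scale $r$ costs $r\gamma^2$. We write the
metric instead, up to a small error, as a convex combination of a frozen and a dilated copy of
itself, and this costs only $r^2\gamma^2$.
\end{rem}

\section{Proof of Theorem~\ref{th:main}}

We first collect some facts about cones. We then treat faces and edges explicitly, and pass to
higher codimension by induction.

Points of a model cone $K=\R^{m-d}\times\widetilde K$ are written as $x=(w,z)$, with $z\in\R^d$.
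Let $D=\{|w|\le1,\ 1/2\le|z|\le2\}$. We fix a Whitney partition of unity on $\{z\ne0\}$, namely
smooth functions $\chi_i$, $i\ge1$, whose supports have bounded overlap and which satisfy
\begin{equation}\label{eq:whitney}
\sum_i\chi_i^2=1,\qquad \operatorname{supp}\chi_i\subset(w_i,0)+\rho_iD,\qquad
|\nabla\chi_i|\le c/\rho_i .
\end{equation}
The next lemma is essentially contained in \cite{BP}; we include a short proof.

\begin{lem}\label{lem:basic}
Let $K$ be a model cone of codimension $d$.
\begin{enumerate}
\item[(i)] $K$ is piecewise smooth. If $x=(w,z)\in\partial K$ and $z\ne0$, then $T_xK$ depends only
on $z/|z|$ and has codimension at most $d-1$.
\item[(ii)] $\int_{\partial K}u^2\,dS\le c\|u\|\,\|\nabla u\|$ for all $u\in H^1(K)$.
\item[(iii)] $1\le C(T_xK)\le C(K)<\infty$ for all $x\in\partial K$. For any piecewise smooth $U$,
the function $y\mapsto C(T_yU)$ is upper semicontinuous.
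\end{enumerate}
\end{lem}

\begin{proof}
(i) The closure of $T_yU$ is the limit of $(\overline U-y)/\rho$ as $\rho\to0$. Hence model cones
are unique, and a diffeomorphism acts on them by its derivative. Charts for $K$ near the origin
are obtained from those for $U$, and elsewhere by dilation. Translations along the spine and
dilations preserve $K$, so $T_xK$ depends only on $z/|z|$, and its spine contains that of $K$. In
the variable $(x'-x)/\rho$, the dilation with centre $(w,0)$ and ratio $1+\rho\lambda$ tends to the
translation by $\lambda(0,z)$. So the spine of $T_xK$ also contains $(0,z)$.

(ii) We show by induction on $d$ that $\int_{\partial K}|v|\le c\int_K|\nabla v|$ for
$v\in W^{1,1}(K)$, and then put $v=u^2$. For $d=1$ this is clear. Let $d\ge2$. By (i) and a finite
covering by charts, $\int_{\partial K}|v|\le c\int_K(|\nabla v|+|v|)$ if $v$ is supported in $D$.
Rescale this, apply it to $\chi_i^2v$ and sum over $i$. We get
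$\int_{\partial K}|v|\le c\int_K(|\nabla v|+|v|/|z|)$. Integration by parts along rays in
$\widetilde K$ gives $(d-1)\int_K|v|/|z|\le\int_K|\nabla v|$.

(iii) By (ii), $C(K)$ is finite, and functions of bounded support suffice in \eqref{eq:CK}.
Shrink such a function on $T_xK$ and move it to $K$ by the chart. This changes the quotient in
\eqref{eq:CK} arbitrarily little, so $C(T_xK)\le C(K)$. Iterating down to a half-space gives the
lower bound $1$. Finally, let $K=T_yU$. The model cone of $U$ at $f_y(x)$ is a model cone of
$f_y'(x)K$. Its constant is therefore at most $C(f_y'(x)K)$, which tends to $C(K)$ as $x\to0$ by
\eqref{eq:CK}.
\end{proof}

The induction requires variable metrics. Fix a number $C\ge1$. For a Riemannian metric $g$,
regarded as a matrix-valued function, put
\begin{gather*}
Q_{g,\gamma}(u)=\int_U\big(|\nabla u|_g^2+C\gamma^2u^2\big)\,dV_g-\gamma\int_{\partial U}u^2\,dS_g,\\
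\cN(u)=\|\nabla u\|^2+\gamma^2\|u\|^2 .
\end{gather*}
We omit the index $\gamma$ when it is clear, and the index $g$ when $g$ is Euclidean.

\begin{defn}
A family of metrics on an open set is \emph{bounded} if $g$, $g^{-1}$ and each derivative of $g$
are bounded uniformly over the family. A metric $g$ is \emph{admissible} if, for every
$x\in\partial U$ in its domain, the form $Q_{g(x),\gamma}$ with the constant metric $g(x)$ is
nonnegative on the cone $T_xU$.
\end{defn}

Admissibility does not depend on $\gamma$ and is preserved by diffeomorphisms. For the Euclidean
metric it means that $C(T_xU)\le C$. \emph{All constants and neighbourhoods below are uniform over
bounded families.} By Lemma~\ref{lem:basic}(ii), on a model cone, and hence in a chart, we have
$\gamma\int_{\partial K}u^2\le c\,\cN(u)$, $Q_g(u)\ge-c\gamma^2\|u\|^2$, and
\begin{equation}\label{eq:absorb}
Q_g(u)\le c\gamma^2\|u\|^2\quad\Longrightarrow\quad\cN(u)\le c'\gamma^2\|u\|^2 .
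\end{equation}
We shall also use the IMS formula: if $\sum\phi_i^2=1$, then
\begin{equation}\label{eq:IMS}
Q_g(u)=\sum Q_g(\phi_iu)-\int_U\sum|\nabla\phi_i|_g^2\,u^2\,dV_g .
\end{equation}

\subsection*{Faces and edges}

A model cone of codimension at most two is a finite union of wedges which meet only along the
spine. The form $Q_g$ splits accordingly, so we may treat one wedge at a time. In suitable
coordinates $(\sigma,t)\in\R^{m-k}\times\R^k$, it is a half-space $\{t_1>0\}$ (with $k=1$), a convex
wedge $\{t_1>0,\ t_2>0\}$, or a re-entrant wedge $\{t_1>0\}\cup\{t_2>0\}$ (with $k=2$).

In this subsection gradients, divergences and scalar products are those of $g$. Let
$\nu_i=-\nabla t_i/|\nabla t_i|$ and $\partial_i=\partial/\partial t_i$. For the half-space put
$X_0=\nu_1$, and for the convex wedge put
\[
X_0=\frac{\nu_1+\nu_2}{1+\langle\nu_1,\nu_2\rangle}\,.
\]
In both cases $\langle X_0,\nu_i\rangle=1$ and $X_0=-\sum p_i\nabla t_i$, where
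$p_i=-\langle X_0,\partial_i\rangle\ge c^{-1}$. Define functions of $\sigma$ by
\begin{equation}\label{eq:Ekappa}
E_g=|X_0|^2\big|_{t=0},\qquad b_i=\frac{\partial_i|X_0|^2}{2p_i}\Big|_{t=0},\qquad
\kappa_g=\dv X_0\big|_{t=0}+\sum b_i .
\end{equation}
For the half-space, $E_g=1$ and $\kappa_g$ is the mean curvature $\dv\nu_1$. For the convex wedge,
$E_g=\sin^{-2}\alpha$, where $2\alpha$ is the opening at $\sigma$ in the metric $g$. Thus
$E_g\le C$ if $g$ is admissible. Note that $\kappa_g$ is a linear combination of first derivatives
of $g$, with coefficients which are smooth functions of $g$.

\begin{lem}\label{lem:wedge}
The following holds in any sufficiently small cube centred at the origin.
\begin{enumerate}
\item[(a)] For the half-space and the convex wedge, for all $\gamma>0$ and all $u$ supported in the
cube,
\[
Q_g(u)\ge\int\big(\gamma^2(C-E_g)-\gamma\kappa_g-c\big)u^2\,dV_g .
\]
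\item[(b)] In the same two cases, let $B$ be a ball of radius $\ell\le1$ in the section $\{t=0\}$ of
the cube, and let $\gamma\ge1$. Then there is $u\ne0$, supported in the cube, such that
\[
Q_g(u)\le\Big(\sup_B\big(\gamma^2(C-E_g)-\gamma\kappa_g\big)+c\ell^{-2}\Big)\int u^2\,dV_g .
\]
\item[(c)] For the re-entrant wedge, {\rm(a)} holds with $E_g$ replaced by $1$ and $\kappa_g$
replaced by the supremum $\kappa^*$ of the mean curvature of the two faces in the cube.
\end{enumerate}
\end{lem}

\begin{proof}
If $\langle X,\nu\rangle=1$ on the boundary, the divergence theorem for $u^2X$ gives the standard
identity
\begin{equation}\label{eq:field}
Q_g(u)=\int\Big(|\nabla u-\gamma uX|^2+\big(\gamma^2(C-|X|^2)-\gamma\dv X\big)u^2\Big)dV_g .
\end{equation}
The fields $t_i\partial_i$ are tangent to all the faces, so we may take
\[
X=X_0+\sum_i(b_i+Mt_i)\,t_i\partial_i .
\]
By the choice of $b_i$, the terms of $|X|^2$ which are linear in $t$ cancel, and
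\[
|X|^2=E_g-2M\sum p_it_i^2+O(|t|^2+M^2|t|^4).
\]
Fix $M$ large and then take the cube small. We obtain
\[
|t|^2\le E_g-|X|^2\le c|t|^2,\qquad|\dv X-\kappa_g|\le c|t| .
\]
Since $\gamma^2|t|^2-c\gamma|t|\ge-c^2/4$, this proves (a).

For (b), put $\Phi=-\sum p_i(\sigma,0)t_i$ and $u=\chi_B(\sigma)\chi(t)e^{\gamma\Phi}$. Here $\chi$
is a fixed cut-off equal to one near $0$, and $\chi_B$ is a fixed bump function rescaled to $B$
(it is absent if $m=k$). As $X-\nabla\Phi=O(|t|)$, we have
$|\nabla u-\gamma uX|\le c(\ell^{-1}+\gamma|t|)e^{\gamma\Phi}$. Moreover,
\[
\int_{\sigma\in B}(1+\gamma|t|)^2e^{2\gamma\Phi}\,dV_g\le c|B|\gamma^{-k}\le c\int u^2\,dV_g .
\]
Now (b) follows from \eqref{eq:field}.

For (c), cut the wedge into $W_1=\{t_1>\max(0,t_2)\}$ and $W_2=\{t_2>\max(0,t_1)\}$, and put
$X=(1-t_i^2)\nu_i$ in $W_i$. On the interface $\{t_1=t_2>0\}$, the normal pointing out of $W_1$ has
the direction of $\nabla t_2-\nabla t_1$, and
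\[
\langle\nu_1-\nu_2,\nabla t_2-\nabla t_1\rangle
=(|\nabla t_1|+|\nabla t_2|)\big(1-\langle\nu_1,\nu_2\rangle\big)\ge0 .
\]
Hence the integral of $u^2$ over the faces is at most $\sum_i\int_{W_i}\dv(u^2X)\,dV_g$, and
\eqref{eq:field} holds with $\ge$ in place of equality. A point of $W_i$ lies within $\sqrt2\,t_i$ of
the $i$th face, so $\dv X\le\kappa^*+ct_i$ there. Also $|X|^2\le1-t_i^2$, and we conclude as in (a).
\end{proof}

\subsection*{The lower bound}

\begin{lem}\label{lem:lower}
Let $U$ be piecewise smooth, and let $y\in\partial U$ have codimension at most $d$. Consider a
bounded family of admissible metrics in a neighbourhood of $y$. Then, for all $g$ in the family, all
$\gamma>0$, and all $u$ supported in a smaller neighbourhood of $y$,
\[
Q_{g,\gamma}(u)\ge-c\big(1+\gamma^{2-\eps_-(d)}\big)\|u\|^2 .
\]
\end{lem}

\begin{proof}
For $d\le2$ this follows from Lemma~\ref{lem:wedge}(a),(c). Let $d\ge3$, and suppose that the lemma
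holds for $d-1$. We may assume that $\gamma\ge1$, that $U=K$ is a model cone of codimension $d$, that
$y=0$, and that $u$ is supported in $\{|z|\le1/2\}$.

We first extend the metrics to $\R^m$. Let $\pi(z)=\lambda(|z|)z$, with $\lambda>0$ smooth, be a map
into a small ball which is the identity near $0$ and is homogeneous of degree zero for large $|z|$.
Define $\pi(w)$ in the same way, and replace $g(w,z)$ by $g(\pi(w),\pi(z))$. This does not change
$g$ near the origin. By Lemma~\ref{lem:basic}(i) the new metric is admissible on all of
$\partial K$, and
\begin{equation}\label{eq:symbol}
|\partial_w^\alpha\partial_z^\beta g|\le c_{\alpha\beta}(1+|z|)^{-|\beta|} .
\end{equation}

\emph{Step 1: splitting the metric.} Let $r=\gamma^{-1/(d-1)}$. With the notation of
\eqref{eq:whitney}, put, for $i\ge1$,
\[
\tau_i=\frac{\rho_i^2}{\rho_i^2+r^2}\,,\qquad \phi_i=\sqrt{\tau_i}\,\chi_i,\qquad
g^i(w,z)=g(w,z/\tau_i),
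\]
and let
\[
\phi_0=\Big(\sum_{i\ge1}(1-\tau_i)\chi_i^2\Big)^{1/2},\qquad g^0(w,z)=g(w,0).
\]
Then $\sum_{i\ge0}\phi_i^2=1$. The matrix $g^i$ is obtained by substitution only, with no Jacobian
factors. Since $T_xK$ depends only on $z/|z|$, each $g^i$, $i\ge1$, is admissible. We claim that
\begin{equation}\label{eq:split}
\Big|Q_g(u)-\sum_{i\ge0}Q_{g^i}(\phi_iu)\Big|\le c\big(r^2+\gamma^{-1}+(r\gamma)^{-2}\big)\cN(u).
\end{equation}

With respect to the Euclidean measures, $Q_g$ has the coefficients $\sqrt{\det g}\,g^{-1}$,
$\sqrt{\det g}$ and $(\det g\;g^{-1}\nu\cdot\nu)^{1/2}$. Let $a(g)$ be any one of them, with the
Euclidean normal $\nu$ treated as a fixed parameter. It is a smooth function of the matrix $g$.
Expand $\nabla(\phi_iu)$ in the sum in \eqref{eq:split}. Three kinds of terms appear.

The terms without derivatives of $\phi_i$ have the coefficients
\[
\sum_{i\ge0}\phi_i^2a(g^i)=\sum_{i\ge1}\chi_i^2\big[(1-\tau_i)a(g^0)+\tau_ia(g^i)\big].
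\]
The square bracket is the value at $z$ of the linear interpolant of $a(g(w,\cdot))$ between $0$ and
$z/\tau_i$. On the support of $\chi_i$ it therefore differs from $a(g)$ by at most
\[
c\,\tau_i(1-\tau_i)|z/\tau_i|^2=c\,r^2|z|^2/\rho_i^2\le4cr^2 .
\]

Since $\sum_{i\ge0}\nabla\phi_i^2=0$, the coefficient of $u\nabla u$ is bounded by
$c\sum_{i\ge1}|g^i-g^0|\,|\nabla\phi_i^2|$. This is $O(1)$, because $|g^i-g^0|\le c\rho_i/\tau_i$ and
$|\nabla\phi_i^2|\le c\tau_i/\rho_i$ on the support of $\chi_i$.

The remaining coefficient of $u^2$ is bounded by $c\sum_{i\ge0}|\nabla\phi_i|^2$, and this is
$O(r^{-2})$. Indeed, $\tau_i\rho_i^{-2}\le r^{-2}$ takes care of $i\ge1$. For $|z|\le r$ we have
$\phi_0^2\ge1/5$ and $|\nabla\phi_0^2|\le c/r$, while for $|z|\ge r$ we have
$|\nabla\phi_0|^2\le\sum|\nabla\chi_i|^2\le cr^{-2}$. This proves \eqref{eq:split}.

\emph{Step 2: the frozen part.} We show that
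\begin{equation}\label{eq:frozen}
Q_{g^0}(v)\ge-c\gamma^{-1}\cN(v),\qquad v\in H^1(K).
\end{equation}
The model cone at a point of the spine is $K$ itself. So $Q_{g(w',0)}\ge0$ on $K$ for each fixed
$w'$, which settles the case $d=m$. For $d<m$ we average over $w'$, as in the proof of the sharp
G{\aa}rding inequality. Take an even $\psi\in C_0^\infty(\R^{m-d})$ with $\|\psi\|=1$, and put
$\psi_{w'}(w)=\gamma^{(m-d)/4}\psi(\sqrt\gamma\,(w-w'))$. Then
$\int Q_{g(w',0)}(\psi_{w'}v)\,dw'\ge0$. Expand this as in Step~1. Since $\psi$ is even,
\[
\int\psi_{w'}^2(w)\,a(g(w',0))\,dw'=a(g(w,0))+O(\gamma^{-1}).
\]
The coefficient of $v\nabla v$ is bounded by $c\int|w-w'|\,|\nabla\psi_{w'}^2|\,dw'\le c$, and the
remaining coefficient of $v^2$ by $c\gamma$. This gives \eqref{eq:frozen}. As $r\gamma\ge1$, we have
$\cN(\phi_0u)\le c\,\cN(u)$. Also $\gamma^{-1}+(r\gamma)^{-2}\le2r^2$, because $d\ge3$. Hence
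\begin{equation}\label{eq:reduced}
Q_g(u)\ge\sum_{i\ge1}\tau_iQ_{g^i}(\chi_iu)-cr^2\cN(u).
\end{equation}
By \eqref{eq:absorb}, it remains to show that
\begin{equation}\label{eq:goal}
\tau_iQ_{g^i}(\chi_iu)\ge-cr^2\gamma^2\|\chi_iu\|^2 ,
\end{equation}
since $r^2\gamma^2=\gamma^{2-\eps_-(d)}$. Only indices with $\rho_i\le1$ occur.

\emph{Step 3: the dilated parts for $d\ge4$.} Fix $i$ and write $\rho=\rho_i$, $\tau=\tau_i$,
$\delta=\rho/\tau$ and $\mu=\rho\gamma$. Rescale $(w_i,0)+\rho D$ to $D$. The Rayleigh quotient of
$Q_{g^i,\gamma}$ becomes $\rho^{-2}$ times that of $Q_{\tilde g,\mu}$, where
\[
\tilde g(w,z)=g(w_i+\rho w,\delta z).
\]
The metrics $\tilde g$ are admissible, and by \eqref{eq:symbol} they form a bounded family near $D$.
All points of $D\cap\partial K$ have codimension at most $d-1$. The induction hypothesis, a finite
covering of $D$, and \eqref{eq:IMS} give $Q_{\tilde g,\mu}(v)\ge-c(1+\mu^{2-\eps})\|v\|^2$ for $v$
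supported in $D$, where $\eps=2/(d-2)$. Since $\tau\le(\rho/r)^\beta$ for $0\le\beta\le2$,
\[
\tau\rho^{-2}(1+\mu^{2-\eps})\le r^{-2}+\gamma^2(r\gamma)^{-\eps}\le2r^2\gamma^2 ,
\]
and \eqref{eq:goal} follows.

\emph{Step 4: the dilated parts for $d=3$.} We keep the notation of Step 3 and prove the finer
estimate
\begin{equation}\label{eq:fine}
Q_{\tilde g,\mu}(v)\ge-c(1+\delta\mu)\|v\|^2,\qquad\operatorname{supp}v\subset D .
\end{equation}
It implies \eqref{eq:goal}, because $\tau\rho^{-2}(1+\delta\mu)\le r^{-2}+\gamma=2r^2\gamma^2$.

We compare $\tilde g$ with the constant metric $\bar g=g(w_i,0)$. We know that $Q_{\bar g,\mu'}\ge0$
on $K$ for every $\mu'>0$. Since $\rho\le\delta$, we also have
$\|\tilde g-\bar g\|_{C^1}\le c\delta$ near $D$. By \eqref{eq:IMS}, it is enough to prove
\eqref{eq:fine} in each of finitely many fixed charts to which Lemma~\ref{lem:wedge} applies.

Consider first a half-space or a re-entrant wedge. If $C>1$, then \eqref{eq:fine} follows from
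$\mu^2(C-1)-c\mu\ge-c'$. Let $C=1$. Applying Lemma~\ref{lem:wedge}(b) to $\bar g$ and letting
$\mu'\to\infty$, we get $\inf_B\kappa_{\bar g}\le0$ for every small ball $B$ in the regular part of
$\partial K$. So the mean curvature of the faces is nonpositive in the metric $\bar g$, and at most
$c\delta$ in the metric $\tilde g$. Now use Lemma~\ref{lem:wedge}(a),(c).

Consider next a convex wedge. Its edge is $\R^{m-3}\times\{\lambda e:\lambda>0\}$ for a unit vector
$e$. As $K$ is invariant under dilations and under translations in $w$, we may replace the defining
functions $t_1,t_2$ near $(0,e)$ by $|z|\,t_j(0,z/|z|)$, $j=1,2$. This changes neither the wedge nor
their differentials at $(0,e)$. We complete them to coordinates by $\sigma=(w,|z|)$. In these
coordinates $\bar g$ is independent of $w$ and homogeneous of degree zero in $(|z|,t)$. By
\eqref{eq:Ekappa}, $\bar V:=C-E_{\bar g}$ is then a constant, and $\kappa_{\bar g}$ is a constant
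multiple of $1/|z|$. Lemma~\ref{lem:wedge}(b), with a fixed ball $B$, gives
\[
\inf_B\kappa_{\bar g}\le\mu'\bar V+c/\mu'\qquad\text{for all }\mu'\ge1 .
\]
Thus $0\le\bar V\le C$. Take $\mu'=(C/\bar V)^{1/2}$, or let $\mu'\to\infty$ if $\bar V=0$. Since $|z|$
is bounded above and below in the chart, we find that throughout the chart
\begin{equation}\label{eq:kappa}
\kappa_{\tilde g}\le\kappa_{\bar g}+c\delta\le c\sqrt{\bar V}+c\delta .
\end{equation}

The tangent wedge is the same at all points of the edge. For $x$ in the closure of the edge let
$V(x)=C-\sin^{-2}\alpha(x)$, where $2\alpha(x)$ is the opening of this wedge in the metric $g(x)$.
The function $V$ has bounded second derivatives, and it is nonnegative by admissibility. We have
$\bar V=V(x_0)$ with $x_0=(w_i,0)$, and $\widetilde V:=C-E_{\tilde g}=V(x_1)$ with
$x_1=(w_i+\rho w,\delta z)$. The point $2x_1-x_0$ also lies on the edge, and $|x_1-x_0|\le c\delta$.
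Therefore
\[
\bar V\le V(x_0)+V(2x_1-x_0)\le2\widetilde V+c\delta^2 .
\]
Together with \eqref{eq:kappa}, this gives
\[
\mu^2\widetilde V-\mu\kappa_{\tilde g}\ge\mu^2\widetilde V-c\mu\widetilde V^{1/2}-c\delta\mu
\ge-c'(1+\delta\mu),
\]
and \eqref{eq:fine} follows from Lemma~\ref{lem:wedge}(a).
\end{proof}

\subsection*{The upper bound}

\begin{lem}\label{lem:upper}
Let $U$ be piecewise smooth, let $y\in\partial U$ have codimension at most $d$, and let $C=C(T_yU)$.
Given a neighbourhood of $y$, for all large $\gamma$ there is $u\ne0$ supported in it such that
\[
Q_\gamma(u)\le c\gamma^{2-\eps_+(d)}\|u\|^2 .
\]
\end{lem}

\begin{proof}
Let $d\le2$. If $C=1$, apply Lemma~\ref{lem:wedge}(b) at a nearby regular point. If $C>1$, then by
Example~\ref{ex:cone} one of the wedges at $y$ is convex and has $E_g(0)=C$, where $g$ is the
Euclidean metric written in the chart. Take $\ell=\gamma^{-1/2}$ and
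$B\subset\{|\sigma|\le2\ell,\ \nabla E_g(0)\cdot\sigma\ge0\}$. Then $C-E_g\le c/\gamma$ on $B$, and
Lemma~\ref{lem:wedge}(b) gives the claim.

Now let $K=T_yU$ have codimension $d\ge3$, and suppose that the lemma holds for $d-1$. We claim that
for large $\mu$ there is $v\ne0$ on $K$, supported in the unit ball, such that
\begin{equation}\label{eq:conetest}
Q_\mu(v)\le c\mu^{2-1/(d-2)}\|v\|^2 .
\end{equation}
Let $C'$ be the supremum of $C(T_xK)$ over the points $x\in\partial K$ outside the spine. By
Lemma~\ref{lem:basic}, $C'\le C$, and the supremum is attained at some $x$ with $|x|=1/2$. If $C'=C$,
then \eqref{eq:conetest} is the induction hypothesis at $x$.

Let $C'<C$. Apply Lemma~\ref{lem:lower} on $D$, with $C'$ in place of $C$. Using scaling,
\eqref{eq:whitney} and \eqref{eq:IMS}, we get
\begin{equation}\label{eq:gap}
Q_\mu(v)\ge\tfrac12(C-C')\mu^2\|v\|^2
\end{equation}
for large $\mu$ and all $v$ supported in $\{|z|\ge1/2\}$. Take a partition
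$\psi_\infty^2+\sum_j\psi_j^2=1$, with bounded gradients and bounded overlap, in which $\psi_\infty$ is
supported in $\{|z|\ge1/2\}$ and each $\psi_j$ in a unit ball centred on the spine. As $C=C(K)$, the
form $Q_\mu$ is nonnegative, and there is $u$ with $\|u\|=1$ and $Q_\mu(u)\le1$. By \eqref{eq:IMS},
\[
Q_\mu(\psi_\infty u)+\sum_jQ_\mu(\psi_ju)\le c .
\]
For large $\mu$, \eqref{eq:gap} now gives $\|\psi_\infty u\|^2\le1/2$. Hence
$Q_\mu(\psi_ju)\le2c\|\psi_ju\|^2$ for some $j$ with $\psi_ju\ne0$. A translate of $\psi_ju$ satisfies
\eqref{eq:conetest}.

Finally, let $r=\gamma^{-1/(d-1)}$ and $\mu=r\gamma$, and define $u$ on $U$ by $u(f_y(x))=v(x/r)$. For
$|x|\le r$, the metric induced by $f_y$ is $I+O(r)$. By \eqref{eq:conetest} and \eqref{eq:absorb},
\[
Q_\gamma(u)\le c\gamma^2\big((r\gamma)^{-1/(d-2)}+r\big)\|u\|^2=2c\gamma^{2-1/(d-1)}\|u\|^2 .\qedhere
\]
\end{proof}

We can now finish the proof of Theorem~\ref{th:main}. Take $C=C_\Omega$, so that
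$\cR(\Omega;\gamma)=\inf Q_\gamma(u)/\|u\|^2$ and the Euclidean metric is admissible. The upper bound in
\eqref{eq:main} is Lemma~\ref{lem:upper} at an extremal point of codimension $d_{\min}$.

For the lower bound, by compactness and \eqref{eq:IMS} it suffices to consider $u$ supported near a
given point $y\in\Gamma$, since $Q_\gamma\ge0$ in the interior. If $y$ is extremal, apply
Lemma~\ref{lem:lower} with $d=d_{\max}$. If it is not, upper semicontinuity allows us to apply that
lemma with a constant $C'\in(C_y,C_\Omega)$ in place of $C$. For large $\gamma$ this gives
\begin{equation}\label{eq:nonextremal}
Q_\gamma(u)\ge c^{-1}\gamma^2\|u\|^2\qquad\text{for $u$ supported near a non-extremal point.}
\end{equation}
The theorem is proved.\qed

\section{Domains with extremal remainders}

In this section we prove Theorem~\ref{th:sharp}. Both domains lie above the graph of a function close
to $A|s|$. Its slope is modulated by $d-1$ ratios of distances, whose product is about $|s|$. An
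eigenfunction lives where $|s|$ is of order $\gamma^{-1}$, so these ratios cannot all be much smaller
than $\gamma^{-1/(d-1)}$. In $\Omega_+$ they lower the slope to first order. In $\Omega_-$ they can
raise it to second order, but only when all of them are comparable, which no model cone detects.

\subsection*{The construction}

Let $n=d-2$. Write the points of $\R^m$ as $(x,\zeta)$, where $\zeta\in\R$,
$x=(w,x_1,\dots,x_n,s)$ and $w\in\R^{m-d}$. Put
\begin{gather*}
r_0=\sqrt{1+|x|^2},\qquad r_k=|(x_k,\dots,x_n,s)|\quad(1\le k\le n),\qquad r_{n+1}=|s|,\\
\theta_k=r_k/r_{k-1}\quad(1\le k\le n+1),\qquad t=\theta_{n+1} .
\end{gather*}
For $s\ne0$ we have $0<\theta_k\le1$ and
\begin{equation}\label{eq:product}
\theta_1\theta_2\cdots\theta_{n+1}=|s|/r_0 .
\end{equation}
Let $h_0=\frac14\log(1+|x|^4)$. For a small $\delta>0$ define
\begin{align*}
h_+&=h_0+\sum_{k=1}^{n}\Big(\frac{x_k}{r_{k-1}}+1-\frac{x_k}{r_k}\Big),\\
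h_-&=h_0+\sum_{k=1}^{n-1}\Big(\theta_k^2+\theta_{k+1}^2-\frac{2x_{k+1}}{r_{k-1}}\Big),
\end{align*}
and
\[
F_+=e^{-\delta h_+}|s|\Big(1-\frac t4\Big),\qquad
F_-=e^{-\delta h_-}\Big(|s|\Big(1-\frac{t^2}4\Big)+\frac{\delta s^2}{r_{n-1}}\Big),
\]
with $F_\pm=0$ for $s=0$. In the minus case we assume $n\ge1$. Since $x_k\le r_k\le r_{k-1}$,
\begin{equation}\label{eq:h}
h_+\ge h_0+\sum_{k=1}^n\theta_k,\qquad h_-\ge h_0+\sum_{k=1}^{n-1}(\theta_{k+1}-\theta_k)^2 .
\end{equation}

Say that a function has \emph{level} $k\ge1$ if it depends only on $(x_k,\dots,x_n,s)$, is homogeneous
of degree zero, and is smooth where $r_k>0$. Say that it has level $0$ if it is smooth and its gradient
is $O(1/r_0)$. Then $h_+$ is a sum of terms of level at most $n$, and $h_-$ is a sum of terms of level
at most $n-1$. In particular, $|\nabla h_+|\le c/r_n$ and $|\nabla h_-|\le c/r_{n-1}$.

\begin{lem}\label{lem:slope}
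For small $\delta$ we have $|\nabla F_\pm|\le2e^{-\delta h_0}$ and
\begin{equation}\label{eq:slopeplus}
|\nabla F_+|\le\exp\Big(-\delta h_0-\delta\sum_{k=1}^{n+1}\theta_k\Big).
\end{equation}
Moreover, $\limsup_{x\to x^*}|\nabla F_\pm(x)|\le e^{-\delta h_0(x^*)}$ for every $x^*\in\{s=0\}$.
\end{lem}

\begin{proof}
Let $p\in\{1,2\}$ and $\varphi(t)=t(1-t^p/4)$. Then $|s|(1-t^p/4)=r_n\varphi(t)$. In polar coordinates
one finds that the square of its gradient is at most $\varphi^2+(1-t^2)(\varphi')^2$. Since
$0<\varphi'\le\varphi/t$, the gradient is at most $1-t^p/4$. Using $|s|/r_{n-1}=\theta_nt$, we obtain
\[
|\nabla F_+|\le e^{-\delta h_+}\Big(1-\frac t4+c\delta t\Big),\qquad
|\nabla F_-|\le e^{-\delta h_-}\Big(1-\frac{t^2}4+c\delta\theta_nt\Big),
\]
with $c$ independent of $\delta\le1$. Together with \eqref{eq:h}, this gives all the assertions except
the last one for $F_-$.

For that one, \eqref{eq:product} allows us to consider only sequences $x\to x^*$ along which a fixed
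$\theta_k$ tends to zero. If $k=n+1$, the last bracket tends to $1$. If $k\le n$, then
$h_--h_0\ge(\theta_n-\theta_k)^2/n=\theta_n^2/n+o(1)$, while the bracket is at most
$1+c^2\delta^2\theta_n^2$. So it is enough to take $c^2\delta\le1/n$.
\end{proof}

Fix such a $\delta$, and let $A=2m$ and $C=1+A^2$. For $L\ge1$ put
\[
f(x)=A\,F_\pm(w/L,x_1/L,\dots,x_n/L,s).
\]
This is a Lipschitz function, and the stretching by $L$ does not increase gradients. Define
\[
\Omega_\pm=\{(x,\zeta):x\in(-R,R)^{m-1},\ f(x)<\zeta<R'\}.
\]
Here $R$ is so large that $|\nabla f|\le1$ near the boundary of the cube, and $R'$ exceeds the maximum
of $f$ over the cube.

\begin{lem}\label{lem:domains}
The domains $\Omega_\pm$ are Lipschitz and piecewise smooth, and $C_{\Omega_\pm}=C$. The origin is the
only extremal point, and its codimension is at most $d$.
\end{lem}

\begin{proof}
The Lipschitz property is clear. We claim that near any point $x^*$ we can write $f=b(f_1+f_2)$, where
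$b>0$ and $f_2$ are smooth, and $f_1$ is homogeneous of degree one in $x-x^*$. If $s^*\ne0$, take
$f_1=0$. Otherwise, let $k$ be the largest index with $r_k(x^*)>0$. Terms of level at most $k$ are
smooth near $x^*$, and terms of higher level are homogeneous in $x-x^*$. If $k=n$, then $t^2$ and $|s|t$
are smooth, and we take $f_1=|s|$. If $k<n$, then $|s|(1-t^p/4)$ is homogeneous of degree one in
$x-x^*$. The term $s^2/r_{n-1}$ is also homogeneous if $k<n-1$, whereas for $k=n-1$ both this term and
$h_-$ are smooth. The claim follows.

The diffeomorphism $(x,\zeta)\mapsto(x,\zeta/b-f_2)$ preserves the lateral faces, and so it maps
$\Omega_\pm$ near $(x^*,f(x^*))$ onto a cone. A linear map then normalises its derivative. Near the
other boundary points $\Omega_\pm$ coincides with a box. Thus $\Omega_\pm$ is piecewise smooth. At the
origin $f_1$ does not depend on $w$, so the codimension is at most $d$.

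If a constant vector $X$ satisfies $X\cdot\nu\ge1$ on the boundary of a Lipschitz cone $K$, then
$C(K)\le|X|^2$, by the divergence theorem and \eqref{eq:CK}. At a point of the top or of a closed
lateral face there is such a vector, with horizontal components $\pm1$ and with vertical component $1$
or $-\sqrt2-\sqrt{m-1}$. Hence $C_y\le3m+1<C$ at these points.

On the rest of the graph, $C_y=1$ if $s\ne0$. If $s=0$, the model cone lies above the graph of a
function whose Lipschitz constant $A_y$ satisfies $A_y\le A$, with strict inequality for $y\ne0$
(Lemma~\ref{lem:slope}). Taking $X=(0,-(1+A_y^2)^{1/2})$ gives $C_y\le1+A_y^2$. So $C_0\le C$, and
$C_y<C$ for $y\ne0$.

Finally, consider the point with $w=0$, $x_k=L\theta^k$ and $s=\zeta=0$, where $\theta>0$ is small. Its
model cone is the wedge $\{\zeta>Ae^{-\delta h}|s|\}$, where the relevant value $h$ of $h_\pm$ tends to
zero with $\theta$. By Example~\ref{ex:cone} and upper semicontinuity, $C_0\ge C$.
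\end{proof}

From now on $Q=Q_\gamma$ is the Euclidean form on $\Omega_\pm$ with this constant $C$.

\subsection*{The estimate for $\Omega_+$}

Take $L=1$ and $\eps=1/(d-1)$. We have to show that $Q(u)\ge c^{-1}\gamma^{2-\eps}\|u\|^2$ for large
$\gamma$. By \eqref{eq:IMS} and \eqref{eq:nonextremal}, we may assume that $u$ is supported near the
origin. We may also assume that $Q(u)\le\gamma^2\|u\|^2$, so that $\|\nabla u\|\le c\gamma\|u\|$ by
\eqref{eq:absorb}.

As in \cite{LP} and \cite{DP}, apply \eqref{eq:1d} on each vertical line, with the parameter
$\gamma\sqrt{1+|\nabla f|^2}$. By \eqref{eq:product}, $\max_k\theta_k\ge(|s|/r_0)^\eps$. So
\eqref{eq:slopeplus} gives
\begin{equation}\label{eq:weight}
Q(u)\ge\gamma^2\int_{\Omega_+}(A^2-|\nabla f|^2)u^2\ge c^{-1}\gamma^2\int_{\Omega_+}|s|^\eps u^2 .
\end{equation}
Consider $v(x,\zeta)=u(x,\zeta+f(x))$ on the half-space $\{\zeta>0\}$. For any $a>0$, the
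one-dimensional Sobolev inequality in $s$ gives
\[
\int_{|s|<a}u^2=\int_{|s|<a}v^2\le2a\|v\|\,\|\partial_sv\|\le ca\gamma\|u\|^2 .
\]
With $a=1/(2c\gamma)$, at least half of $\|u\|^2$ comes from $\{|s|\ge a\}$. The required bound now
follows from \eqref{eq:weight}.

\subsection*{The estimate for $\Omega_-$}

We use the test function $u=\chi(x)e^{-\gamma\sqrt C\zeta}$, with $\chi$ supported near the origin.
Extending the integration in $\zeta$ to infinity and dropping the top face can only increase $Q(u)$ and
$\|u\|^2$. By convexity,
\[
\sqrt{1+|\nabla f|^2}\ge\sqrt C+\frac{A}{\sqrt C}\big(|\partial_sf|-A\big).
\]
Integrating in $\zeta$, we therefore obtain
\begin{align}
Q(u)&\le\frac{\gamma}{\sqrt C}\int\Big[A\big(A-|\partial_sf|\big)\chi^2
+\frac{|\nabla\chi|^2}{2\gamma^2}\Big]e^{-2\gamma\sqrt Cf}\,dx,\label{eq:Qtest}\\
\|u\|^2&\le\frac1{2\gamma\sqrt C}\int\chi^2e^{-2\gamma\sqrt Cf}\,dx .\label{eq:normtest}
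\end{align}

Let $\eta>0$, and define $\theta$ by $\gamma^{-1}=\eta\theta^{n+1}$. Introduce the variables
\[
w=L\theta W,\qquad x_k=L\theta^kY_k,\qquad s=S/\gamma,
\]
and set $Y_0=1$. Take $\chi=\psi(W,Y)\psi_1(\sqrt\theta\,S)$. Here $\psi_1\in C_0^\infty(-1,1)$ takes
values in $[0,1]$ and equals one near zero, and $\psi\ne0$ is smooth and supported within distance
$1/2$ of the point $W=0$, $Y=(1,\dots,1)$. Keep $\eta$, $\psi$ and $L$ fixed, and let $\theta\to0$.

Below, $r_k$, $t$ and $h_-$ are evaluated at the argument $(w/L,x_1/L,\dots,x_n/L,s)$ of $F_-$.
Uniformly on the support of $\chi$, we have $r_k=\theta^kY_k(1+o(1))$ for $0\le k\le n$. Consequently
\begin{gather*}
t=\frac{\eta\theta|S|}{Y_n}(1+o(1)),\qquad
\frac{|s|}{r_{n-1}}=\frac{\eta\theta^2|S|}{Y_{n-1}}(1+o(1)),\qquad \gamma f=A|S|(1+o(1)),\\
h_-=\theta^2\big(P(Y)+o(1)\big),\qquad
P(Y):=\sum_{k=1}^{n-1}\Big(\frac{Y_{k+1}}{Y_k}-\frac{Y_k}{Y_{k-1}}\Big)^2 .
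\end{gather*}
Direct differentiation gives $s\,\partial_sh_-=O(s^2/r_{n-1}^2)$, and hence
\[
|\partial_sF_-|=e^{-\delta h_-}\Big(1-\frac34t^2+\frac{2\delta|s|}{r_{n-1}}
+O\Big(t^4+\frac{s^2}{r_{n-1}^2}\Big)\Big).
\]
It follows that $\theta^{-2}(1-|\partial_sF_-|)=Z+o(1)(1+S^2)$, where
\[
Z=\delta P(Y)-\frac{2\delta\eta|S|}{Y_{n-1}}+\frac{3\eta^2S^2}{4Y_n^2}\,.
\]
We also have
\[
(\theta\gamma)^{-2}|\nabla\chi|^2\le\eta^2L^{-2}|\nabla\psi|^2+\theta^{-1}\psi^2\,\psi_1'(\sqrt\theta\,S)^2 .
\]
The last term vanishes unless $|S|\ge c^{-1}\theta^{-1/2}$, so its contribution is exponentially small.
Divide the integral in \eqref{eq:Qtest} by $\theta^2$ and by the Jacobian of the change of variables. By
dominated convergence, the upper limit of the result is at most
\begin{equation}\label{eq:limit}
\int\Big[A^2Z\psi^2+\frac{\eta^2}{2L^2}|\nabla\psi|^2\Big]e^{-2A\sqrt C|S|}\,dW\,dY\,dS .
\end{equation}

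We now choose the parameters. At $Y=(1,\dots,1)$ we have $P=0$, so
$\int Ze^{-2A\sqrt C|S|}\,dS<0$ there if $\eta$ is small. Fix such an $\eta$. Next take the support of
$\psi$ so small that this inequality persists on it. Finally, take $L$ so large that \eqref{eq:limit} is
negative. The integral in \eqref{eq:normtest}, divided by the same Jacobian, stays bounded. Therefore,
for large $\gamma$,
\[
\cR(\Omega_-;\gamma)\le\frac{Q(u)}{\|u\|^2}\le-c^{-1}\gamma^2\theta^2
=-c^{-1}\gamma^2(\eta\gamma)^{-2/(d-1)} .
\]
This completes the proof of Theorem~\ref{th:sharp}.\qed

\end{document}
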